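# LINKING NUMBERS IN CYCLIC BRANCHED COVERS, CORRECTION TERMS AND SATELLITE OPERATORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przytycki and Yasuhara computed the linking numbers of lifted curves in the $q$-fold cyclic cover of $S^3$ branched over a knot from a Seifert matrix, provided that the curves have linking number zero with the knot. We remove this proviso. When $q$ is a prime power and the curves lift homeomorphically, we determine exactly which systems of rational numbers occur. We then use these linking numbers to bound the growth of the correction terms of branched covers of satellite knots. It follows that one nonzero linking number between lifts of the axis prevents a pattern from inducing a homomorphism of the smooth concordance group. This was known under conditions on signs and homological orders, which we eliminate. In particular, Hedden's conjecture holds for every nonzero even winding number.

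## Introduction

Let $K\cup K_1\cup\dots\cup K_m$ be an oriented link in $S^3$, with no condition on $\mathrm{lk}(K,K_i)$, and let $F$ be a Seifert surface of $K$ transverse to the $K_i$. Cut $F$ along an arc into a disk $D$ containing all the intersection points and a surface $F'$ containing none. Put $O=\partial D$, a trivial knot. Take curves $a_1,\dots,a_n$ in the interior of $F'$ forming a basis of $H_1(F)$. Let $M=(\mathrm{lk}(a_i^+,a_j))$ be the Seifert matrix and $G(t)=tM-M^T$.

We write $X_q(K)$ for the $q$-fold cyclic cover of $S^3$ branched over $K$. Construct $X_q(K)$ by cutting along $F$, and $X_q(O)=S^3$ by cutting along $D$. The two covers coincide over $S^3-F'$. We denote this common part by $S$; it contains the preimages of the $K_i$. Let $\tau$ be the covering translation that carries each sheet to the one entered by crossing $F$ (resp. $D$) in the positive direction. We fix a sheet, and denote the lifts to it of $a_i$ in $X_q(O)$ and of $a_i^\pm$ in $S$ by the same letters.

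Let $R_q=\mathbb Z[t]/(t^q-1)$, and let $*$ denote transposition followed by $t\mapsto t^{-1}$. For rationally null-homologous $1$-cycles $c,c'$ in $X_q(K)$ with disjoint projections, put
$$\langle c,c'\rangle_K=\sum_{k=0}^{q-1}\mathrm{lk}_{X_q(K)}(c,\tau^kc')\,t^k\in R_q\otimes\mathbb Q .$$
This pairing is Hermitian and linear in $c$. Define $\langle c,c'\rangle_O$ in the same way; its coefficients are ordinary linking numbers in $S^3$. For a cycle $c$ in $S$, put
$$V(c)=(\langle c,a_1\rangle_O,\dots,\langle c,a_n\rangle_O).$$

J.H. Przytycki and A. Yasuhara [17] obtained the linking numbers of lifts in $X_q(K)$ from $M$ when all $\mathrm{lk}(K,K_i)$ vanish, and from a Goeritz matrix when $q=2$ and all $\mathrm{lk}(K,K_i)$ are even. In Section 1 we show that
$$\langle c,c'\rangle_K-\langle c,c'\rangle_O=(1-t)V(c)G(t)^{-1}V(c')^*$$
for every link, and we also treat covers that are not rational homology spheres (Theorem 1.1). P. Cahn and A. Kjuchukova [2] compute such linking numbers by solving a linear system read from a diagram. The closed formula lets us find, in Section 2, all the values that occur when $q$ is a prime power dividing each $\mathrm{lk}(K,K_i)$ (Theorem 2.1).

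A *pattern* $P$ is given by a link $K\cup\eta$ with $\eta$ a trivial knot, called the *axis*. Its *winding number* is $w=\mathrm{lk}(K,\eta)$. The satellite construction $J\mapsto P(J)$ acts on the smooth concordance group. M. Hedden conjectured that the only homomorphisms obtained in this way are zero, the identity and reversal (see [9]). In particular there should be none with $|w|\ge2$.

T. Lidman, A.N. Miller and J. Pinzón-Caicedo [9] showed that $P$ is not a homomorphism if, for a prime power $q$ dividing $w$, the linking numbers between the lifts of $\eta$ to $X_q(K)$ are not all zero and

* they are all nonnegative or all nonpositive, and
* the order of a lift in $H_1(X_q(K))$ is odd, or $w$ is a nonzero multiple of it.

R. Johanningsmeier, H. Kim and Miller [7] deduced the conjecture for even $w$ not divisible by $8$. They also gave a pattern with $w=8$ to which the criterion does not apply. Other classes of patterns are treated in [6], [11].

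In Section 3 we estimate correction terms in terms of an arbitrary, possibly indefinite, linking matrix (Theorem 3.1). In Section 4 we use this to remove both conditions above (Theorem 4.1). Together with Theorem 2.1, this proves the conjecture for all even $w\ne0$ (Corollary 4.2).

## 1. Cyclic branched cover of $S^3$

**Theorem 1.1.** *Let $q\geq 2$, and let $c,c'$ be $1$-cycles in $S$ with disjoint projections.*

1. *The cycle $c$ is rationally null-homologous in $X_q(K)$ if and only if $V(c)=xG(t)$ for some row vector $x$ over $R_q\otimes\mathbb Q$.*
2. *If both cycles are rationally null-homologous, then for any such $x$,*
$$\langle c,c'\rangle_K-\langle c,c'\rangle_O=(1-t)\,x\,V(c')^*.$$

*If $X_q(K)$ is a rational homology sphere, then $G(t)$ is invertible over $R_q\otimes\mathbb Q$ and $x=V(c)G(t)^{-1}$.*

The theorem applies to any two components of the preimage of $K_1\cup\dots\cup K_m$, whatever their covering degrees. If both lie over the same $K_i$, we replace one of them by a lift of a parallel copy of $K_i$.

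The sheets of $X_q(O)$ are disjoint open balls, each a copy of $S^3-D$. So cycles in one sheet link as they do in $S^3$, and cycles in different sheets do not link. Thus we recover the case treated in [17, Theorem 3.2], in the following form.

**Corollary 1.2.** *Suppose that $F$ is disjoint from $K_1\cup K_2$ and that $X_q(K)$ is a rational homology sphere. Let $\tilde K_i$ be the lift of $K_i$ in the fixed sheet and $V_i=(\mathrm{lk}(K_i,a_1),\dots,\mathrm{lk}(K_i,a_n))$. Then*
$$\langle\tilde K_1,\tilde K_2\rangle_K=\mathrm{lk}(K_1,K_2)+(1-t)V_1G(t)^{-1}V_2^T.\qquad\Box$$

The annuli in the next proof are those of [17, Lemma 4.6]. For related computations see [4], and for the closely related slope of a link see [5].

**Proof of Theorem 1.1.** (1) The preimage of $F'$ in $X_q(O)=S^3$ consists of $q$ copies of $F'$ joined along an arc. The curves $\tau^ka_j$ form a basis of its first homology. By Alexander duality, $V:H_1(S)\to R_q^n$ is an isomorphism of $R_q$-modules.

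Let $B_i\subset X_q(K)$ be the lift of a thin annulus $a_i\times[-1,1]$ whose boundary is
$$r_i=\tau a_i^+-a_i^-\subset S.$$
We have $\langle r_i,a_j\rangle_O=t\,\mathrm{lk}(a_i^+,a_j)-\mathrm{lk}(a_i^-,a_j)$. So $V(r_i)$ is the $i$-th row of $G(t)$.

The set $X_q(K)-S$ also consists of $q$ copies of $F'$ joined along an arc. By duality, $H_1(X_q(K),S)=0$ and $H_2(X_q(K),S)\cong H^1(X_q(K)-S)$. The annulus $B_i$ meets just one of these copies, transversely along $a_i$. Since the intersection form of $F'$ is unimodular, the $\tau^kB_i$ form a basis of $H_2(X_q(K),S)$. Hence $V$ induces
$$H_1(X_q(K))\cong R_q^n/R_q^nG(t).$$
This gives (1) and the last assertion.

(2) There is a rational $2$-chain $E$ in $S$ with $\partial E=c-\sum_ix_ir_i$. We may assume that the annuli miss all translates of $c'$. In $X_q(K)$ the cycle $c$ bounds $E+\sum_ix_iB_i$, so
$$\langle c,c'\rangle_K=\sum_k(E\cdot\tau^kc')\,t^k.$$
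Computed in $X_q(O)$, the same sum is $\langle c,c'\rangle_O-\sum_ix_i\langle r_i,c'\rangle_O$. In $X_q(O)$ both $a_i^+$ and $a_i^-$ are isotopic to $a_i$ away from the translates of $c'$. Therefore $\langle r_i,c'\rangle_O=(t-1)\langle a_i,c'\rangle_O$, and (2) follows. $\Box$

## 2. Values of linking numbers

Let $q$ be a power of a prime $p$, and let $\mathbb Z_{(p)}$ be the ring of rational numbers with denominator prime to $p$. The ring $R=R_q\otimes\mathbb Z_{(p)}$ is local, with maximal ideal $(p,t-1)$. As $\det G(1)=1$, the matrix $G(t)$ is invertible over $R$.

Suppose that $q$ divides each $w_i=\mathrm{lk}(K,K_i)$. Choose a lift $\tilde K_i$ of $K_i$, and let $\tilde K_i'$ be the adjacent lift of a parallel $K_i'$ with $\mathrm{lk}(K_i,K_i')=0$. We call
$$H=(\langle\tilde K_i,\tilde K_j'\rangle_K)$$
a *covering linking matrix*. It records all the linking numbers among the $qm$ lifts. By taking preimages of $2$-chains, we see that for $q'\mid q$ the reduction of $H$ modulo $t^{q'}-1$ is a covering linking matrix for $X_{q'}(K)$. In particular $H(1)=(\mathrm{lk}(K_i,K_j'))$.

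**Theorem 2.1.** *Let $w_1,\dots,w_m$ be multiples of $q$. An $m\times m$ matrix $H$ over $R_q\otimes\mathbb Q$ is a covering linking matrix of some link with $\mathrm{lk}(K,K_i)=w_i$ if and only if*

1. *$H=H^*$ and the entries of $H$ lie in $R$;*
2. *$H(1)$ is an integral matrix with zero diagonal;*
3. *when $p=2$, the coefficient of $t^{q/2}$ in $H_{ii}$ is congruent to $w_i/q$ modulo $2\mathbb Z_{(2)}$ for each $i$.*

For $q=2,4$ and the axis of a pattern, the congruence (3) was found in [7]. We use their comparison with a torus link.

**Corollary 2.2.** *Suppose that $\mathrm{lk}(K,K_1)$ is even and nonzero, and let $q$ be the largest power of $2$ dividing it. Then $\mathrm{lk}_{X_q(K)}(\tilde K_1,\tau^{q/2}\tilde K_1)$ is a quotient of odd integers. In particular it is not zero.* $\Box$

**Proof of Theorem 2.1.** Let $H_O$ be the covering linking matrix of $O\cup K_1\cup\dots\cup K_m$. It has entries in $R_q$ and satisfies (1) and (2).

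It also satisfies (3). A self-crossing change of $K_i$ lifts to $q$ crossing changes. Those between $\tilde K_i$ and $\tau^{q/2}\tilde K_i$ are paired off by $\tau^{q/2}$. So the parity of the linking number of these two curves depends only on the homotopy class of $K_i$ in $S^3-O$. For the $(w_i,1)$-curve on a torus with axis $O$, the preimage is the $(w_i,q)$-torus link, whose components link $\pm w_i/q$ times.

Let $V$ be the matrix with rows $V(\tilde K_i)$, and put $X=VG(t)^{-1}$. Since $(1-t)G(t)^*=(t-1)M+(t^{-1}-1)M^T$, Theorem 1.1 gives
$$H=H_O+(1-t)XG(t)^*X^*=H_O+Y+Y^*,\qquad Y=(t-1)XMX^*.$$
The entries of $Y$ lie in $(1-t)R$. When $p=2$, the coefficient of $t^{q/2}$ in $y+y^*$ is even for every $y\in R$. Hence $H$ satisfies (1)–(3).

Conversely, let $H$ satisfy (1)–(3). Choose a link $O\cup K_1\cup\dots\cup K_m$, where $O$ bounds a disk $D$, with $\mathrm{lk}(O,K_i)=w_i$ and $H_O(1)=H(1)$. The entries of $H-H_O$ lie in $(1-t)R$. Each diagonal entry is a $\mathbb Z_{(p)}$-linear combination of the elements $(t^k-1)+(t^{-k}-1)$; here (3) is used for $k=q/2$. Thus
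$$H-H_O=Y+Y^*,\qquad Y=(1-t)Y_0/N,$$
for a matrix $Y_0$ over $R_q$ and an integer $N$ prime to $p$.

Take integers $u,v$ with $Nu+vq=1$, and put $f=Nu+v(1+t+\dots+t^{q-1})$. Then $f(1)=1$, so $f$ is a unit of $R$. Also $(1-t)f=Nu(1-t)$ in $R_q$. Hence $Y=(1-t)f^{-1}uY_0$.

Write $f=1-\sum_{k=1}^{q-1}c_k(1-t)^k$ with $c_k\in\mathbb Z$. Let $B_0$ be the companion matrix with first row $(c_1,\dots,c_{q-1})$ and with $1$'s just below the diagonal. The $(1,1)$-entry of $(I-(1-t)B_0)^{-1}$ is $f^{-1}$. Let $B$ be the block sum of $m$ copies of $B_0$, and put $\Gamma=I-(1-t)B$. If $E$ is the matrix that selects the first coordinate of each block, then $E\Gamma^{-1}E^T=f^{-1}I$. Now put
$$M=\begin{pmatrix}0&B\\B^T-I&0\end{pmatrix},\qquad V=(E,\ uY_0E).$$
Since $M-M^T$ is the standard symplectic matrix, $M$ is a Seifert matrix. Moreover
$$G(t)=\begin{pmatrix}0&\Gamma\\-t\Gamma^*&0\end{pmatrix},\qquad (1-t)VG(t)^{-1}V^*=Y+Y^*.$$

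It remains to realize $M$ and $V$. Inside a small ball missing the $K_i$, attach to $D$ a disk with bands $F'$ having Seifert matrix $M$. Let $K=\partial(D\cup F')$. At this stage all $V(\tilde K_i)$ vanish. A band sum of $K_i$ with a small circle around the $j$-th band of $F'$ adds $\pm t^k$ to the $j$-th entry of $V(\tilde K_i)$. Any sign and any $k$ can be obtained, since the connecting arc may wind around $O$. This move does not change the isotopy class of $O\cup K_1\cup\dots\cup K_m$. So we can reach the prescribed $V$ while keeping $H_O$ and the $w_i$. By Theorem 1.1 the resulting link has covering linking matrix $H$. $\Box$

## 3. Correction terms of rational homology $3$-spheres

Let $Y$ be an oriented rational homology $3$-sphere, $\eta_1\cup\dots\cup\eta_q$ a framed oriented link in $Y$, and $A$ its rational linking matrix. For a knot $J$ in $S^3$, let $Y(J)$ be obtained by replacing a neighborhood of each $\eta_i$ with the exterior of $J$. The meridian of $J$ is glued to the framing curve of $\eta_i$, and the longitude of $J$ to the meridian of $\eta_i$. We write $d$ for the correction term of Ozsváth and Szabó [14].

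For a symmetric matrix $A$ we abbreviate $y^TAy$ to $A[y]$. The image $W=A\mathbb R^q$ carries the nondegenerate quadratic form
$$Q_A(Ay)=-A[y].$$
Let $\|x\|$ denote the distance from $x\in\mathbb R$ to $\mathbb Z$. We call a continuous map $f$ from a linear subspace of a Euclidean space into that space an *almost inclusion* if $|f(x)-x|$ is bounded.

Put $N=2|H_1(Y)|$ and fix positive integers $m_1,\dots,m_l$. Let $J_n$ be the connected sum, over $j=1,\dots,l$, of the $(Nm_j,1)$-cables of the positive torus knot $T_{2,2n+1}$. For $x\in W$ put
$$\Psi(x)=\sum_{i=1}^q\sum_{j=1}^l\|m_jx_i\|.$$

**Theorem 3.1.** *Let $W_+$ and $W_-$ be maximal positive and negative definite subspaces of $(W,Q_A)$. Let $f:W_+\to W$ and $g:W_-\to W$ be almost inclusions. There is a constant $c$ such that, for all $n\ge1$ and all $\mathrm{Spin}^c$ structures $\mathfrak s$ on $Y(J_n)$,*
$$-2n\sup(\Psi\circ f)-c\ \le\ d(Y(J_n),\mathfrak s)\ \le\ -2n\inf(\Psi\circ g)+c .$$

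The idea of letting $n\to\infty$ with companion $T_{2,2n+1}$, and of inserting a pattern of divisible winding number, comes from [9]. The argument there uses definite cobordisms. We instead compare the link surgery complex, up to bounded error, with a cubical complex. This is modelled on lattice homology [12], [13]. The minimax argument at the end is of the kind used for generating functions in [18].

We need two lemmas. Let $L=L_1\cup\dots\cup L_r$ be an oriented link in $S^3$. For nonnegative integers $\mathbf n=(n_1,\dots,n_r)$, let $L(\mathbf n)$ be obtained by tying $T_{2,2n_i+1}$ locally into each $L_i$.

Put $\mathbb F=\mathbb Z/2$. The link Floer complex $\mathrm{CFL}(L)$ of [16] (minus version) is a finitely generated free graded complex over $\mathbb F[U_1,\dots,U_r]$ with $r$ Alexander filtrations. The variable $U_i$ lowers the degree by $2$ and the $i$-th filtration by $1$. For $s\in(\mathbb R\cup\{\infty\})^r$, let $\mathrm{CFL}(L;s)$ be the subcomplex on which the $i$-th filtration is at most $s_i$ for every $i$. All the $U_i$ act on its homology in the same way, and we put $U=U_1$. The homology of $\mathrm{CFL}(L)$ is $\mathbb F[U]$, with top degree $0$. The inclusion of $\mathrm{CFL}(L;s)$ induces an isomorphism on homology once $U$ is inverted. See [10], [16] for these facts.

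**Lemma 3.2.** *There is a constant $c$ depending only on $L$ with the following property. For all $\mathbf n$ and $s$,*
$$H_*(\mathrm{CFL}(L(\mathbf n);s))\cong\mathbb F[U]\oplus T,\qquad U^cT=0,$$
*and the top degree of the summand $\mathbb F[U]$ is within $c$ of $\sum_i\min(0,\ s_i-n_i,\ 2s_i)$.*

**Proof.** By the connected sum formula [16, Theorem 11.1], $\mathrm{CFL}(L(\mathbf n))$ is filtered homotopy equivalent to the tensor product of $\mathrm{CFL}(L)$ with the complexes $\mathrm{CFL}(T_{2,2n_i+1})$, the $i$-th product being taken over $\mathbb F[U_i]$. For an integer $s$, the complex $\mathrm{CFL}(T_{2,2n+1};s)$ is homotopy equivalent to $\mathbb F[U]$ with top degree $-2\max(0,\lceil(n-s)/2\rceil,-s)$; see [15].

The complex of the trivial link $L^0$ is the Koszul complex on $U_2-U_1,\dots,U_r-U_1$, with all generators in filtration level $0$. So the lemma holds for $L^0$, with $T=0$.

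If the filtrations are forgotten, $\mathrm{CFL}(L)$ and $\mathrm{CFL}(L^0)$ are graded homotopy equivalent over $\mathbb F[U_1,\dots,U_r]$, because both are Floer complexes of $S^3$ with $r$ base points. Fix such equivalences and homotopies. By finite generation, they raise the filtrations by at most some integer $b\geq0$. This remains true after tensoring with the torus knot complexes.

Write $H(s)$ and $H^0(s)$ for the homology groups belonging to $L(\mathbf n)$ and $L^0(\mathbf n)$, and put $\mathbf 1=(1,\dots,1)$. The map $H(s)\to H(s+2b\mathbf 1)$ induced by inclusion factors through the torsion-free module $H^0(s+b\mathbf 1)$. Multiplication by $(U_1\cdots U_r)^{2b}$ carries the subcomplex for $s+2b\mathbf 1$ back into the subcomplex for $s$. Hence $U^{2br}$ annihilates the torsion of $H(s)$.

Finally, the maps $H^0(s-b\mathbf 1)\to H(s)\to H^0(s+b\mathbf 1)$ preserve degree and are isomorphisms once $U$ is inverted. This gives the estimate for the top degree. $\Box$

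Now give $L$ an integral framing with nonsingular linking matrix $\Lambda$. Let $Y_{\mathbf n}$ be the result of surgery along $L(\mathbf n)$ with the same coefficients. An integral vector is *characteristic* if it is congruent modulo $2$ to the diagonal of $\Lambda$.

**Lemma 3.3.** *There is a constant $c$ depending only on $L$ and $\Lambda$ with the following property. For each $\mathbf n$ and each $\mathrm{Spin}^c$ structure $\mathfrak s$ on $Y_{\mathbf n}$ there is $v_0\in\mathbb Q^r$, with $2\Lambda v_0$ characteristic, such that the function*
$$\Phi(v)=\Lambda[v-v_0]-2\sum_in_i\|v_i\|$$
*satisfies*
$$\inf(\Phi\circ f)-c\ \le\ d(Y_{\mathbf n},\mathfrak s)\ \le\ \sup(\Phi\circ g)+c .$$
*Here $f:E_+\to\mathbb R^r$ and $g:E_-\to\mathbb R^r$ are any almost inclusions of any maximal positive and negative definite subspaces of $\Lambda$.*

**Proof.** In this proof $c$ denotes various constants depending only on $L$ and $\Lambda$.

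*Step 1: the surgery formula.* We use the link surgery theorem of Manolescu and Ozsváth [10, Theorem 1.1], with the absolute grading of [19, Theorem 10.2] (see also [1, Section 5]). We state it in terms of cubes.

The Alexander multi-gradings that belong to $\mathfrak s$ are the vectors
$$s(v)=\Lambda(v-v_0)+\tfrac12\Lambda\mathbf 1\qquad(v\in\mathbb Z^r)$$
for some $v_0$ with $2\Lambda v_0$ characteristic. The corresponding $\mathrm{Spin}^c$ structure on the trace of the surgery has $c_1^2/4=\Lambda[v-v_0]$.

Decompose $\mathbb R^r$ into the cubes $\sigma=v+[0,1]^I$, where $v\in\mathbb Z^r$ and $I\subset\{1,\dots,r\}$. Put $\mathcal A_\sigma=\mathrm{CFL}(L(\mathbf n);s)$, with $s_i=s_i(v)$ for $i\in I$ and $s_i=\infty$ otherwise. Raise its grading by
$$\Lambda[v-v_0]+\dim\sigma-\tfrac14(2r+3\,\mathrm{sign}\,\Lambda).$$
Let $\mathcal C=\prod_\sigma\mathcal A_\sigma$; products are always taken degree by degree. The theorem provides a $U$-linear differential of degree $-1$ on $\mathcal C$ with the following properties.

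* It maps $\mathcal A_\sigma$ into the sum of the $\mathcal A_{\sigma'}$ with $\sigma'\subset\sigma$, and its component $\mathcal A_\sigma\to\mathcal A_\sigma$ is the differential of $\mathcal A_\sigma$.
* Its components to faces of codimension one induce isomorphisms on homology once $U$ is inverted.
* $H_*(\mathcal C)\cong HF^-(Y_{\mathbf n},\mathfrak s)$ as graded $\mathbb F[U]$-modules.

Thus $d(Y_{\mathbf n},\mathfrak s)$ is the largest degree of a nontorsion homogeneous class in $H_*(\mathcal C)$.

*Step 2: weights.* Fix $\lambda>0$ with $\Lambda+\lambda I$ positive definite. Let $\{\cdot\}$ denote the fractional part, and put
$$\hat\Phi(v)=\Phi(v)-\lambda\sum_i\{v_i\}(1-\{v_i\}),\qquad w(\sigma)=\min_\sigma\hat\Phi .$$
The function $\hat\Phi$ is continuous, is convex on each cube, and is within $c$ of $\Phi$. For $v\in\mathbb Z^r$ and $u\in[0,1]^I$, the value $\Phi(v+u)$ is within $c$ of
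$$\Lambda[v-v_0]+\sum_{i\in I}\bigl(2s_i(v)u_i-2n_i\|u_i\|\bigr).$$
The minimum of the $i$-th summand is $\min(0,\ s_i(v)-n_i,\ 2s_i(v))$. By Lemma 3.2, the torsion of $H_*(\mathcal A_\sigma)$ is annihilated by $U^c$, and the free part has top degree within $c$ of $w(\sigma)$.

*Step 3: comparison with cellular chains.* Let $\mathbb K$ be the graded field $\mathbb F[U,U^{-1}]$. Filter $\mathcal B=\bigoplus_\sigma U^{-1}\mathcal A_\sigma$ by the dimension of the cubes. The first page of the spectral sequence has one copy of $\mathbb K$ for each cube. Its differential is homogeneous, and is nonzero from each cube to each face of codimension one. Since $\mathbb K$ has only one nonzero element in each even degree, this page is the cellular chain complex $\mathcal N$ of $\mathbb R^r$ over $\mathbb K$. The grading is $\deg(U^a\sigma)=j_0+\dim\sigma-2a$ for some $j_0$.

Hence $H_*(\mathcal B)\cong\mathbb K$, generated by the class coming from any vertex. Choose a chain map $\varepsilon:\mathcal B\to\mathbb K$ inducing this isomorphism.

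We lift $\varepsilon$ through the augmentation $\mathcal N\to\mathbb K$ to a degree-preserving chain map $\pi:\mathcal B\to\mathcal N$ that sends $U^{-1}\mathcal A_\sigma$ into the chains $\mathcal N(\sigma)$ of the closed cube $\sigma$. This is done by induction on $\dim\sigma$. Indeed, the augmentation splits $\mathcal N(\sigma)$ as the sum of $\mathbb K$ and a contractible complex, and over $\mathbb K$ a chain map from a subcomplex to a contractible complex always extends.

On the first page, $\pi$ is nonzero at each vertex and commutes with the differential. By induction it is nonzero at every cube. That is, it induces isomorphisms $U^{-1}H_*(\mathcal A_\sigma)\cong\mathbb K\sigma$.

Let $\mathcal A_\sigma'\subset\mathcal A_\sigma$ and $\mathcal M_\sigma\subset\mathbb K\sigma$ be the parts of degree at most $w(\sigma)$. Since $w(\sigma')\ge w(\sigma)$ for $\sigma'\subset\sigma$, the products $\mathcal C'=\prod\mathcal A'_\sigma$ and $\mathcal M=\prod\mathcal M_\sigma$ are complexes. For the same reason we have filtered $U$-linear chain maps
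$$\mathcal C\ \hookleftarrow\ \mathcal C'\ \xrightarrow{\ \pi\ }\ \mathcal M .$$

Consider a single cube. The map $H_*(\mathcal A'_\sigma)\to H_*(\mathcal A_\sigma)$ is onto in degrees at most $w(\sigma)$. Its kernel is annihilated by $U$, because $x=\partial y$ with $x\in\mathcal A'_\sigma$ homogeneous gives $Ux=\partial(Uy)$ with $Uy\in\mathcal A'_\sigma$. The map $H_*(\mathcal A'_\sigma)\to\mathcal M_\sigma$ has the torsion submodule as its kernel. By Step 2, both maps have kernel and cokernel annihilated by $U^c$, uniformly in $\sigma$.

The filtration by dimension has $r+1$ layers, and each layer is a product over cubes. So the homology of the mapping cones of $\mathcal C'\to\mathcal C$ and $\mathcal C'\to\mathcal M$ is annihilated by $U^{2c(r+1)}$. Therefore $d(Y_{\mathbf n},\mathfrak s)$ is within $c$ of the largest degree of a nontorsion class in $H_*(\mathcal M)$.

Let $\mathcal X_a$ be the union of the cubes with $w(\sigma)\ge a$. An element of $\mathcal M$ of degree $j$ is a locally finite mod $2$ cellular chain in $\mathcal X_j$ whose cubes have dimension congruent to $j-j_0$ modulo $2$. The variable $U$ acts by inclusion. Call a locally finite cycle *essential* if it bounds in no $\mathcal X_a$. We have shown that $d(Y_{\mathbf n},\mathfrak s)$ is within $c$ of
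$$\delta=\sup\{a:\ \mathcal X_a\text{ carries an essential cycle}\}.$$

*Step 4: bounds for $\delta$.* There is a retraction $\rho_a:\{\hat\Phi\ge a\}\to\mathcal X_a$ that keeps each point in its cube. To construct it, treat the cubes not contained in $\mathcal X_a$ in order of decreasing dimension. In each, project radially to the boundary from an interior point where $\hat\Phi<a$. By convexity this preserves the condition $\hat\Phi\ge a$.

Put $\Omega_b=\{v:\Lambda[v-v_0]\ge b\}$. For fixed $\mathbf n$, the function $\hat\Phi(v)-\Lambda[v-v_0]$ is bounded. So each $\mathcal X_a$ lies in some $\Omega_b$, and each $\Omega_b$ lies in some $\{\hat\Phi\ge a'\}$, which retracts properly to $\mathcal X_{a'}$. Thus a cycle is essential if and only if it is nonzero in the locally finite homology of $\Omega_b$ for all sufficiently negative $b$. For such $b$, the $\Lambda$-orthogonal projection to $E_+$ makes $\Omega_b$ a bundle of closed disks over $E_+$. Its locally finite homology is therefore $\mathbb F$, generated by $[E_+]$.

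Let $a=\inf(\hat\Phi\circ f)$, which is finite because $E_+$ is positive definite. The map $\rho_a\circ f:E_+\to\mathcal X_a$ is an almost inclusion. Its composite with the projection to $E_+$ is properly homotopic to the identity. So it represents an essential class, and $\delta\ge a$.

Since $E_-$ is negative definite, $g^{-1}(\Omega_b)$ is compact. This holds uniformly along the linear homotopy from $g$ to the inclusion. Hence mod $2$ intersection with $g$ is defined on the locally finite homology of $\Omega_b$, and it takes the value $1$ on $[E_+]$. Every essential cycle therefore meets $g(E_-)$, and $\delta\le\sup(\hat\Phi\circ g)$. $\Box$

**Proof of Theorem 3.1.** Present $Y$ by integral surgery along a link $Z\subset S^3$ disjoint from the $\eta_i$. Its linking matrix $G_0$ has $|\det G_0|=N/2$.

The connected sum of the torus knots $T_{Nm_j,1}$ is a trivial knot, and the axes of the summands form a trivial link in its exterior. We obtain $J_n$ by replacing neighborhoods of these zero-framed axes with exteriors of $T_{2,2n+1}$. Consequently $Y(J_n)$ is obtained from $Y$ by inserting exteriors of $T_{2,2n+1}$ along a framed link $\gamma=\bigcup\gamma_{ij}$ that does not depend on $n$. The curve $\gamma_{ij}$ lies in a neighborhood of $\eta_i$ and is homologous there to $Nm_j\eta_i$. Both in $S^3$ and in $Y$, the linking numbers and framings of $\gamma$ are those of the $\eta_i$ multiplied by $N^2m_jm_{j'}$.

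Thus $\gamma$ has linking matrix $B=(N^2m_jm_{j'}A_{ii'})$ in $Y$. The map $x\mapsto(m_jx_i)$ identifies $W$ with the image of $B$. It identifies $Q_A$ with $N^2Q_B$, and $\Psi$ with the sum of $\|\cdot\|$ over all $ql$ coordinates. We make these identifications, and regard $\Psi$ as this sum on all of $\mathbb R^{ql}$.

Let $\mu$ consist of a zero-framed meridian of each component of $\gamma$, and put $L=Z\cup\gamma\cup\mu$. Then $Y(J_n)=Y_{\mathbf n}$, where $\mathbf n$ is $n$ on $\mu$ and $0$ elsewhere. In coordinates $v=(z,y,x)$ corresponding to $Z,\gamma,\mu$,
$$\Lambda[v]=G_0[z]+2z^TCy+G_1[y]+2y\cdot x .$$
Here all entries of $C$ and $G_1$ are divisible by $N$.

Let $v_0=(z_0,y_0,x_0)$ be given by Lemma 3.3, so that $2\Lambda v_0$ is characteristic. The rows belonging to $\mu$ show that $y_0$ is integral. The rows belonging to $Z$ then show that $2G_0z_0$ is integral, and hence so is $Nz_0$. The rows belonging to $\gamma$ show that $C^Tz_0+G_1y_0+x_0$ is integral. Therefore $x_0$ is integral. After translation by $v_0$, which preserves almost inclusions, we have for every $\mathfrak s$
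$$\Phi(v)=\Lambda[v]-2n\Psi(x).$$

By the surgery formula for linking numbers ([17, Corollary 1.2], [3, Theorem 3.1]), $B=G_1-C^TG_0^{-1}C$. Write $x=x'+x''$ and $y=y'+y''$ with $x',y'\in W$ and $x'',y''\in\ker B$. With $B^{-1}$ taken on $W$, we have
$$\Lambda[v]=G_0[z+G_0^{-1}Cy]+B[y'+B^{-1}x']+Q_B(x')+2y''\cdot x''.$$
The first two terms form a nondegenerate form in $u=(z+G_0^{-1}Cy,\ y'+B^{-1}x')$. Let $P_\pm$ be maximal positive and negative definite subspaces for it. In the coordinates $(u,x',x'',y'')$, the subspaces
$$E_\pm=\{u\in P_\pm,\ x'\in W_\pm,\ y''=\pm n^2x''\}$$
are maximal positive and negative definite for $\Lambda$. Extend $f$ and $g$ to $E_+$ and $E_-$ by leaving $u,x'',y''$ unchanged.

We have $|\Psi(x'+x'')-\Psi(x')|\le\sum_a|x''_a|$. So on $E_+$,
$$\Phi\circ f\ \ge\ Q_B(f(x'))-2n\Psi(f(x'))+\sum_a\bigl(2n^2|x''_a|^2-2n|x''_a|\bigr).$$
The last sum is at least $-ql/2$. The function $Q_B\circ f$ does not depend on $n$, and it is bounded below because $W_+$ is positive definite. Hence $\inf(\Phi\circ f)\ge-2n\sup(\Psi\circ f)-c$.

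In the same way $\sup(\Phi\circ g)\le-2n\inf(\Psi\circ g)+c$. The constant in Lemma 3.3 does not depend on $E_\pm$, so the theorem follows. $\Box$

## 4. Connections between linking numbers and satellite operators

Let $P$ be the pattern given by $K\cup\eta$, with winding number $w$.

**Theorem 4.1.** *Let $q$ be a prime power dividing $w$ (any prime power if $w=0$). If two distinct lifts of $\eta$ have nonzero linking number in $X_q(K)$, then $P$ does not induce a homomorphism of the smooth concordance group.*

Combining this with Corollary 2.2, we obtain the following.

**Corollary 4.2.** *No pattern with nonzero even winding number induces a homomorphism of the smooth concordance group.* $\Box$

If $w=0$, we may take $F$ disjoint from $\eta$. By [17, Theorem 4.1 and Remarks 4.3], the $\eta$-function of Kojima and Yamasaki [8] for $K\cup\eta$ is $(1-t)VG(t)^{-1}V^T$, where $V=(\mathrm{lk}(\eta,a_j))$. By Corollary 1.2, its reduction modulo $t^q-1$ is the covering linking matrix of $\eta$. A nonzero rational function cannot vanish at all roots of unity of $2$-power order. Hence we have the following.

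**Corollary 4.3.** *If a pattern with winding number zero induces a homomorphism of the smooth concordance group, then its Kojima–Yamasaki $\eta$-function vanishes.* $\Box$

The proof of Theorem 4.1 uses two elementary facts.

**Lemma 4.4.**

1. *Let $E$ be a $k$-dimensional subspace of $\mathbb R^e$. For any translate of the unit cubical decomposition of $\mathbb R^e$, there is an almost inclusion of $E$ with image in the $k$-skeleton.*
2. *For any $x\in\mathbb R$ and any integer $\nu\ge2$, we have $\sum_{0\le i<j<\nu}\|(j-i)x\|\le\nu^2/8$.*

**Proof.** (1) Triangulate $E$ by simplices of diameter less than $1$. Assign to each simplex the smallest rectangular box that contains it and is a union of cubes. These boxes have bounded diameter, and their $k$-skeleta are $(k-1)$-connected. So we can define the map by induction on dimension, sending each simplex into the $k$-skeleton of its box.

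(2) Consider the $\nu$ points $ix$ on $\mathbb R/\mathbb Z$. A uniformly random half circle separates $ix$ from $jx$ with probability $2\|(j-i)x\|$. No half circle separates more than $\nu^2/4$ pairs. $\Box$

**Proof of Theorem 4.1.** Let $q$ be a power of $p$, and let $h(t)$ be the $1\times1$ covering linking matrix of $\eta$. By assumption $h\ne0$. Replace $q$ by the smallest power of $p$ for which this holds; then $q\geq p$, since $h(1)=0$. Put $b=q/p$.

Let $Y=X_q(K)$, and let $\eta_i=\tau^i\tilde\eta$ be the lifts of $\eta$, with the lifted zero framing. Since $q\mid w$, we have $X_q(P(J))=Y(J)$ for every knot $J$; see [9, Section 2].

The linking matrix $A$ of the $\eta_i$ is circulant, with eigenvalues $h(\omega)$ for $\omega^q=1$. By the minimality of $q$ and the reduction property in Section 2, $h(\omega)=0$ unless $\omega$ is primitive. The values at the primitive roots are Galois conjugate, so none of them vanishes. Hence
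$$W=\Bigl\{x\in\mathbb R^q:\ \sum_{j=0}^{p-1}x_{i+jb}=0\ \text{ for } i=1,\dots,b\Bigr\}.$$
We identify $W$ with $\mathbb R^{q-b}$ by means of the *free* coordinates $x_1,\dots,x_{q-b}$. They fall into $b$ groups according to the index modulo $b$. Each of the remaining $b$ coordinates is minus the sum of one group.

Let $k=\dim W_+$. The mirror image of $P$ induces a homomorphism if and only if $P$ does, and it has linking matrix $-A$. So we may assume $k\ge(q-b)/2>0$. Put $\kappa=k$ if $p=2$, and $\kappa=k/2$ if $p$ is odd. Put $k'=k+\min(k,b)$. We claim that
$$k'<4\kappa .$$
This is clear for $p=2$. If $p$ is odd, then $k$ is even because $h(\omega)=h(\bar\omega)$, while $b$ is odd. As $k\ge(p-1)b/2\ge b$, we get $k>b$, and so $k'=k+b<2k$.

Choose $\nu\geq2$ with
$$k'\nu<4\kappa(\nu-1).\tag{4.1}$$
Let $m_1,\dots,m_l$ be the differences $j-i$ for $0\le i<j<\nu$, listed with multiplicity, so that $l=\nu(\nu-1)/2$. Let $J_{n,j}$ be the $(Nm_j,1)$-cable of $T_{2,2n+1}$, and put $J_n=J_{n,1}\#\cdots\#J_{n,l}$. Below, $c$ denotes constants independent of $n$.

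First apply Theorem 3.1 to $J_n$. By Lemma 4.4(1), take $f$ with image in the $k$-skeleton of the standard cubical decomposition of $\mathbb R^{q-b}$. At a point of this image, at most $k$ free coordinates are non-integral. Hence at most $k'$ of all $q$ coordinates are non-integral. Lemma 4.4(2) gives $\Psi\circ f\le k'\nu^2/8$. So for every $\mathfrak s$,
$$d(Y(J_n),\mathfrak s)\ \ge\ -nk'\nu^2/4-c .\tag{4.2}$$

Next apply Theorem 3.1 to the single knot $J_{n,j}$, for which the function is $\sum_i\|m_jx_i\|$. Translate the cubical decomposition by $\frac1{2m_j}(1,\dots,1)$, and take $g$ with image in its $(q-b-k)$-skeleton. At a point of this image, at least $k$ free coordinates satisfy $\|m_jx_i\|=1/2$. If $p=2$, the coordinates $x_{i+b}=-x_i$ give $k$ more. So the function is at least $\kappa$ on the image of $g$, and for every $\mathfrak s_j$,
$$d(Y(J_{n,j}),\mathfrak s_j)\ \le\ -2n\kappa+c .\tag{4.3}$$

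Suppose that $P$ induces a homomorphism. Then $P(J_n)\#-P(J_{n,1})\#\cdots\#-P(J_{n,l})$ is slice. Since $q$ is a prime power, its $q$-fold branched cover bounds a rational homology $4$-ball. Choose a $\mathrm{Spin}^c$ structure on this ball. By [14], its restriction to the boundary has $d=0$; moreover $d$ is additive and changes sign with the orientation. Hence
$$d(Y(J_n),\mathfrak s)=\sum_{j=1}^l d(Y(J_{n,j}),\mathfrak s_j)$$
for some $\mathfrak s,\mathfrak s_1,\dots,\mathfrak s_l$. By (4.2) and (4.3),
$$n\kappa\nu(\nu-1)\le nk'\nu^2/4+c$$
for all $n$. This contradicts (4.1). $\Box$

**Remark 4.5.** For the pattern with winding number $8$ in [7], the linking numbers computed there give
$$h(t)=1+(t+t^{-1})-(t^3+t^{-3})-t^4\qquad(q=8).$$
The nonzero eigenvalues of $A$ are $2+2\sqrt2$ and $2-2\sqrt2$, each occurring twice. So $A$ is indefinite, with signature zero. In the proof above we have $k=2$, and we may take $\nu=3$. $\Box$

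**Remark 4.6.** Theorem 4.1 gives no information when all the covering linking numbers vanish. So we do not settle Hedden's conjecture for odd or zero winding number in general. Nor do we prove the stronger conjecture of [7] that, for even $w\neq0$, some $P(J)\#P(-J)$ is not slice. $\Box$
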